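\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bw}{\bigwedge\nolimits}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of (non-)vanishing for Segre syzygies]
{A short proof of the (non-)vanishing theorem for syzygies of Segre embeddings}
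\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Oeding, Raicu and Sam bounded the position at which each row of the Betti table
of a Segre variety can begin, found a range of non-zero linear syzygies, and
located all the non-zero Betti numbers of a product of projective lines. We give
a short proof of these three results. The two non-vanishing statements become
special cases of one elementary theorem, which is proved by writing down a Koszul
cycle and antisymmetrizing one of its coefficients. The vanishing statements
follow from a two-sided inequality obtained from Bott's theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a sequence $\ul{a}=(a_1,\dots,a_n)$ of non-negative integers and work over
$\bb{C}$. Put
\[
X=\bb{P}^{a_1}\times\cdots\times\bb{P}^{a_n},\qquad
L=\mc{O}_X(1,\dots,1),\qquad V=H^0(X,L).
\]
The Segre embedding of $X$ has homogeneous coordinate ring
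$R=\bigoplus_{k\geq 0}H^0(X,L^k)$, a quotient of $S=\Sym(V)$, and its syzygies
are the spaces
\[
K_{p,q}(\ul{a})=\Tor_p^S(R,\bb{C})_{p+q}.
\]
As in \cite{ORS}, set $P(a_1;0)=0$ and $P(a_1;q)=\infty$ for $q>0$, and for
$n\geq 2$ let
\begin{equation}\label{eq:P}
P(a_1,\dots,a_n;q)=\min_{0\leq j\leq\min(q,a_n)}
\bigl(P(a_1,\dots,a_{n-1};q-j)+j\bigr)(j+1).
\end{equation}
Our purpose is to give a short proof of the following result.

\begin{main*}[Oeding--Raicu--Sam \cite{ORS}]
Let $a_1\geq\cdots\geq a_n\geq 0$.
\begin{enumerate}
\item[(a)] If $n\geq 2$ and $a_n\geq 1$, then $K_{p,1}(\ul{a})\neq 0$ for
$1\leq p\leq (a_1+1)\cdots(a_{n-1}+1)+a_n-2$.
\item[(b)] For every $q\geq 0$, we have $K_{p,q}(\ul{a})=0$ for
$0\leq p<P(\ul{a};q)-q$.
\item[(c)] For a product of $n$ projective lines, $K_{p,q}(1,\dots,1)\neq 0$ if
and only if
\[
0\leq q\leq n-1\qquad\text{and}\qquad 2^{q+1}-2-q\leq p\leq 2^n-2^{n-q}-q.
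\]
\end{enumerate}
\end{main*}

The hypothesis in (a) is left implicit in the introduction of \cite{ORS}. It
costs nothing: whenever it fails, the conclusion of (a) is either empty or false
(Remark~\ref{rem:degenerate}).

The main simplification concerns non-vanishing. Divide the factors of $X$ into
$q+1$ blocks, and let $N_i\geq 2$ be the number of Segre coordinates of the
$i$-th block. Theorem~\ref{thm:nonvanishing} says that
\begin{equation}\label{eq:range}
K_{p,q}(\ul{a})\neq 0\quad\text{for}\quad
2^{q+1}-2-q\leq p\leq \prod_{i=0}^qN_i-\prod_{i=0}^q(N_i-1)-q-1.
\end{equation}
Part (a) is the case $(N_0,N_1)=((a_1+1)\cdots(a_{n-1}+1),\,a_n+1)$, and the
non-vanishing in (c) is the case $(N_0,\dots,N_q)=(2,\dots,2,2^{n-q})$. Other
choices give more. For instance, $(N_0,N_1,N_2)=(3,3,2)$ shows that
$K_{p,2}(2,2,1)\neq 0$ for $4\leq p\leq 11$, which is the entire second row of
that Betti table.

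To prove \eqref{eq:range}, we split the Koszul differential on a subspace of $V$
into anticommuting pieces $\partial_0+\cdots+\partial_q$, so that everything in
the image of $\partial_0\cdots\partial_q$ is a cycle. One of these cycles has a
coefficient whose antisymmetrization is the Vandermonde determinant, and the
same coefficient of any boundary antisymmetrizes to zero. This replaces the
Artinian reduction, the standard basis, the straightening algorithm and the
Gorenstein duality used in \cite[\S\S4--6]{ORS}. For vanishing, we keep the
strategy of \cite[\S3]{ORS}: remove one factor, then apply Cauchy's formula and
Bott's theorem. A filtration of a single vector bundle takes the place of the
relative resolutions used there. We also extract an upper bound from Bott's
theorem, so that the vanishing in (c) needs neither duality nor a closed formula
for $P$.

Several ideas below come from earlier work. The Main Theorem extends Rubei's
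results on property $N_p$ \cite{Rub02,Rub07}. For $q=1$, the upper endpoint of
\eqref{eq:range} is an instance of the Green--Lazarsfeld non-vanishing theorem
\cite[Appendix]{Gre} (see \cite{AN} for explicit classes), so one may view
\eqref{eq:range} as an analogue of that theorem in higher weight. The way we
exclude boundaries adapts the method of Ein, Erman and Lazarsfeld \cite{EEL},
who place all the divisors of a monomial in the wedge factor. The staircase
monomial and the symmetric polynomials of Section~\ref{sec:nonvanishing} appear
in \cite{ORS}, in homogeneous form, as a test monomial and a system of
parameters. Antisymmetrization is the classical way to detect the top degree of
the coinvariant algebra, and Szendr\H{o}i \cite{Sze} relates that algebra to the
Artinian reduction of \cite{ORS}. Finally, cycles with determinantal
coefficients are familiar from the description of the socle of a complete
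intersection \cite{Wie}.

Section~\ref{sec:prelim} collects the standard facts that we need. Parts (b),
(a) and (c) are proved in Sections~\ref{sec:vanishing}, \ref{sec:nonvanishing}
and~\ref{sec:P1}, respectively, and Section~\ref{sec:examples} contains two
examples. No result of \cite{ORS} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Koszul complex}\label{subsec:koszul}

Let $B$ be the polynomial ring in the affine coordinates of $X$. These form $n$
groups, of sizes $a_1,\dots,a_n$. We identify $R_k$ with the space of
polynomials in $B$ that have degree at most $k$ in each group, so that
$V=R_1\subseteq B$. Each linear map $f\colon V\to B$ defines a $B$-linear
operator on $\bw^{\bullet}V\oo B$ by
\[
\partial_f(u_1\wedge\cdots\wedge u_r)=\sum_{k=1}^r(-1)^{k-1}\,
u_1\wedge\cdots\wedge\widehat{u_k}\wedge\cdots\wedge u_r\oo f(u_k).
\]
This operator depends linearly on $f$ and has square zero. Consequently
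$\partial_f\partial_g=-\partial_g\partial_f$. Iterating the definition gives
\begin{equation}\label{eq:det}
\partial_{f_0}\cdots\partial_{f_q}(u_1\wedge\cdots\wedge u_r)=
\sum_{k_0<\cdots<k_q}\pm\Bigl(\bigwedge_{k\notin\{k_0,\dots,k_q\}}u_k\Bigr)
\oo\det\bigl(f_i(u_{k_j})\bigr)_{0\leq i,j\leq q}.
\end{equation}
The inclusion $V\subseteq B$ defines the Koszul differential $\partial$, and
$K_{p,q}(\ul{a})$ is the middle homology of
\begin{equation}\label{eq:koszul}
\bw^{p+1}V\oo R_{q-1}\overset{\partial}{\lra}\bw^pV\oo R_q
\overset{\partial}{\lra}\bw^{p-1}V\oo R_{q+1}.
\end{equation}

\subsection{Kernel bundles}

Let $M_X$ be the kernel of the evaluation map $V\oo\mc{O}_X\to L$. For each
$d\geq 0$ there is an exact Koszul complex
\[
0\lra\bw^dM_X\lra\bw^dV\oo\mc{O}_X\lra\bw^{d-1}V\oo L\lra\cdots\lra L^d\lra 0.
\]
The bundles $L^k$ with $k\geq 0$ have no higher cohomology, so this resolution
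computes the cohomology of $\bw^dM_X$. Comparing with \eqref{eq:koszul} gives the
well-known formula (see for instance \cite{Par})
\begin{equation}\label{eq:kernel}
K_{d-q,q}(\ul{a})=H^q\bigl(X,\bw^dM_X\bigr).
\end{equation}

\subsection{Representation theory}

Write $S_\lambda$ for the Schur functor of a partition $\lambda$, normalized by
$S_{(k)}=\Sym^k$, and $\lambda'$ for the conjugate partition. Let
$\mc{R}=\Omega^1_{\bb{P}^a}(1)$ be the kernel bundle of $\bb{P}^a$, which has
rank $a$. For a vector space $U$ of dimension $N$, Cauchy's formula
\cite[Corollary~2.3.3]{Wey} reads
\begin{equation}\label{eq:cauchy}
\bw^m(U\oo\mc{R})\cong\bigoplus_{\substack{N\geq\lambda_1\geq\cdots\geq\lambda_a\geq 0\\
|\lambda|=m}}S_{\lambda'}U\oo S_\lambda\mc{R}.
\end{equation}
Bott's theorem \cite{Bot}, \cite[Corollary~4.1.9]{Wey} says that
$(S_\lambda\mc{R})(e)$ has no cohomology if $e=\lambda_i-i$ for some
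$1\leq i\leq a$, and that otherwise its cohomology is concentrated in degree
$\#\{i:\lambda_i-i>e\}$. The sequence $\lambda_i-i$ is strictly decreasing, so if
$H^j(\bb{P}^a,(S_\lambda\mc{R})(e))\neq 0$, then $0\leq j\leq a$ and
\begin{equation}\label{eq:bott}
\lambda_1,\dots,\lambda_j\geq e+j+1,\qquad \lambda_{j+1},\dots,\lambda_a\leq e+j.
\end{equation}

\section{Vanishing via the kernel bundle}\label{sec:vanishing}

It is convenient to record the degrees that occur in the $q$-th row of the Betti
table:
\[
T_q(\ul{a})=\{p+q:K_{p,q}(\ul{a})\neq 0\}.
\]
If $n=1$ then $R=S$, so $T_0=\{0\}$ and $T_q=\emptyset$ for $q\neq 0$. The next
theorem controls the effect of adding a factor.

\begin{theorem}\label{thm:step}
Let $n\geq 2$ and $N=(a_1+1)\cdots(a_{n-1}+1)$. If $d\in T_q(a_1,\dots,a_n)$, then
there exist $0\leq j\leq\min(q,a_n)$ and $e\in T_{q-j}(a_1,\dots,a_{n-1})$ such
that
\[
(e+j)(j+1)\leq d\leq e+jN+(a_n-j)(e+j).
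\]
\end{theorem}

\begin{proof}
Write $X=Y\times\bb{P}^{a_n}$, and let $U=H^0(Y,\mc{O}(1,\dots,1))$, so that
$\dim U=N$. The evaluation map of $L$ is a composite of surjections
$V\oo\mc{O}_X\to\mc{O}_Y\boxtimes(U\oo\mc{O}(1))\to L$. Taking kernels gives an
exact sequence
\[
0\lra\mc{O}_Y\boxtimes(U\oo\mc{R})\lra M_X\lra M_Y\boxtimes\mc{O}(1)\lra 0.
\]
Hence $\bw^dM_X$ has a filtration with quotients
\[
\bw^eM_Y\boxtimes\bigl(\bw^{d-e}(U\oo\mc{R})\bigr)(e),\qquad 0\leq e\leq d.
\]
By \eqref{eq:kernel}, one of these quotients has non-zero $H^q$. The K\"unneth
formula and \eqref{eq:cauchy} then provide $0\leq j\leq q$ and a partition
$\lambda=(\lambda_1,\dots,\lambda_{a_n})$ of $d-e$, with all parts at most $N$,
such that
\[
H^{q-j}\bigl(Y,\bw^eM_Y\bigr)\neq 0\qquad\text{and}\qquad
H^j\bigl(\bb{P}^{a_n},(S_\lambda\mc{R})(e)\bigr)\neq 0.
\]
The first condition says that $e\in T_{q-j}(a_1,\dots,a_{n-1})$. The second gives
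$j\leq a_n$ and, by \eqref{eq:bott},
\[
j(e+j+1)\leq|\lambda|\leq jN+(a_n-j)(e+j).
\]
Adding $e$ throughout proves the theorem.
\end{proof}

\begin{proof}[Proof of part (b) of the Main Theorem]
We show by induction on $n$ that every $d\in T_q(\ul{a})$ satisfies
$d\geq P(\ul{a};q)$. This is clear for $n=1$. For $n\geq 2$, take $j$ and $e$ as
in Theorem~\ref{thm:step}. The inductive hypothesis and \eqref{eq:P} give
\[
d\geq(e+j)(j+1)\geq\bigl(P(a_1,\dots,a_{n-1};q-j)+j\bigr)(j+1)\geq P(\ul{a};q).
\qedhere
\]
\end{proof}

\section{Non-vanishing via an explicit cycle}\label{sec:nonvanishing}

This section uses only the linear algebra of Section~\ref{subsec:koszul}, and it
is valid over any field.

\begin{theorem}\label{thm:nonvanishing}
Let $q\geq 0$ and $\{1,\dots,n\}=I_0\sqcup\cdots\sqcup I_q$, and suppose that
$N_i=\prod_{k\in I_i}(a_k+1)$ is at least $2$ for each $i$. Then
\[
K_{p,q}(\ul{a})\neq 0\quad\text{for}\quad
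2^{q+1}-2-q\leq p\leq\prod_{i=0}^qN_i-\prod_{i=0}^q(N_i-1)-q-1.
\]
\end{theorem}

Give color $i$ to the variables of $B$ in the groups indexed by $I_i$. Let
$\mc{A}$ be the set of monomials in $V$ from which at least one color is missing,
and let $A$ be its span. A monomial in $V$ is a product of one monomial of each
color, and there are $N_i$ choices in color $i$, including $1$. Hence
\[
|\mc{A}|=\prod_{i=0}^qN_i-\prod_{i=0}^q(N_i-1).
\]
Define linear maps $f_0,\dots,f_q\colon V\to B$ on monomials by
\[
f_i(m)=\begin{cases}
m&\text{if $i$ is the smallest color missing from $m$},\\
0&\text{otherwise},
\end{cases}
\]
and write $\partial_i=\partial_{f_i}$.

\begin{lemma}\label{lem:cycle}
For every $\omega\in\bw^{p+q+1}A$, the element
$c=\partial_0\cdots\partial_q(\omega)$ lies in $\bw^pV\oo R_q$ and satisfies
$\partial c=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:det}, the coefficients of $c$ are linear combinations of products
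$m_0\cdots m_q$, where $m_i$ is a monomial in $V$ that misses color $i$. Each
group of variables occurs in at most $q$ of these factors, so the product lies in
$R_q$.

The map $f_0+\cdots+f_q$ is the identity on $A$. Thus
$\partial=\partial_0+\cdots+\partial_q$ on $\bw^{\bullet}A\oo B$, which contains
$c$. The $\partial_i$ anticommute and have square zero, so each of them kills $c$.
\end{proof}

Now choose one variable $t_i$ of each color $i$. For $0\leq j\leq q+1$, let $s_j$
be the $j$-th elementary symmetric polynomial in $t_0,\dots,t_q$, and let
$\tau_j=t_0\cdots t_{j-1}$ be its first term. In particular $s_0=\tau_0=1$.

\begin{lemma}\label{lem:alt}
The monomial $\tau_0\cdots\tau_q=t_0^qt_1^{q-1}\cdots t_{q-1}$ cannot be written
as $\sum_{j=0}^{q+1}s_jg_j$ with polynomials $g_j(t_0,\dots,t_q)$ of degree less
than $q$ in each variable.
\end{lemma}

\begin{proof}
Let $\Alt=\sum_\sigma\sgn(\sigma)\,\sigma$, where $\sigma$ runs over the
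permutations of $t_0,\dots,t_q$. A monomial of $g_j$ has $q+1$ exponents in
$\{0,\dots,q-1\}$. Two of them coincide, so $\Alt(g_j)=0$ and
$\Alt(s_jg_j)=s_j\Alt(g_j)=0$. On the other hand, $\Alt(\tau_0\cdots\tau_q)$ is
the Vandermonde determinant, which is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
Let $\mc{D}$ be the set of squarefree monomials in $t_0,\dots,t_q$ other than
$\tau_0,\dots,\tau_{q+1}$. It has $2^{q+1}-2-q$ elements, and it is contained in
the set $\mc{A}\setminus\{\tau_0,\dots,\tau_q\}$, which has $|\mc{A}|-q-1$
elements. For $p$ in the stated range we can therefore choose distinct monomials
$v_1,\dots,v_p$ with
\[
\mc{D}\subseteq\{v_1,\dots,v_p\}\subseteq\mc{A}\setminus\{\tau_0,\dots,\tau_q\}.
\]
Since $s_0,\dots,s_q\in A$, Lemma~\ref{lem:cycle} shows that
\[
c=\partial_0\cdots\partial_q(s_0\wedge\cdots\wedge s_q\wedge v_1\wedge\cdots\wedge v_p)
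\]
is a cycle in \eqref{eq:koszul}. We prove that it is not a boundary.

In the monomial basis of $V$, replace $\tau_j$ by $s_j$ for $0\leq j\leq q+1$.
Each $s_j-\tau_j$ is a sum of elements of $\mc{D}$, so the result is again a
basis $\mc{B}$, and $s_0,\dots,s_q,v_1,\dots,v_p$ are distinct members of it.
Expand $c$ in the basis of $\bw^pV$ induced by $\mc{B}$. By \eqref{eq:det}, the
coefficient of $v_1\wedge\cdots\wedge v_p$ is
$\pm\det(f_i(s_j))_{0\leq i,j\leq q}$. The entry $f_i(s_j)$ is the sum of those
terms of $s_j$ that are divisible by $\tau_i$ and not by $t_i$. It equals $0$ for
$j<i$ and $\tau_i$ for $j=i$. The matrix is thus triangular, and the coefficient
is $\pm\tau_0\cdots\tau_q$.

If $c$ were the boundary of an element of $\bw^{p+1}V\oo R_{q-1}$, then comparing
coefficients of $v_1\wedge\cdots\wedge v_p$ would give
\[
\tau_0\cdots\tau_q=\sum_{v\in\mc{B}\setminus\{v_1,\dots,v_p\}}v\,g_v
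\qquad\text{with }g_v\in R_{q-1}.
\]
Because $\mc{D}\subseteq\{v_1,\dots,v_p\}$, each $v$ in this sum is either one of
the $s_j$ or a monomial involving a variable other than $t_0,\dots,t_q$. Setting
all such variables to zero produces an identity that contradicts
Lemma~\ref{lem:alt}.
\end{proof}

\begin{proof}[Proof of part (a) of the Main Theorem]
Apply Theorem~\ref{thm:nonvanishing} with $q=1$, $I_0=\{1,\dots,n-1\}$ and
$I_1=\{n\}$. The range begins at $p=1$ and ends at
\[
N_0N_1-(N_0-1)(N_1-1)-2=N_0+N_1-3=(a_1+1)\cdots(a_{n-1}+1)+a_n-2.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:degenerate}
If $n=1$ or $a_n=0$, the range in (a) ends at $p=\dim V-2$. For this $p$ we have
$\bw^{p+1}M_X\cong L^{-1}$, so $K_{p,1}(\ul{a})\cong H^1(X,L^{-1})=0$. In these
cases the conclusion of (a) is therefore false as soon as the range is non-empty.
The quadric surface $\ul{a}=(1,1,0)$ is an example.
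\end{remark}

\section{Products of projective lines}\label{sec:P1}

Write $1^n$ for the sequence $(1,\dots,1)$ of length $n$. In terms of the degree
$d=p+q$, part (c) of the Main Theorem takes the following form.

\begin{theorem}\label{thm:P1}
We have $d\in T_q(1^n)$ if and only if $0\leq q\leq n-1$ and
$2^{q+1}-2\leq d\leq 2^n-2^{n-q}$.
\end{theorem}

\begin{proof}
For $0\leq q\leq n-1$, apply Theorem~\ref{thm:nonvanishing} with $q$ blocks of
one factor and one block of $n-q$ factors. It gives $K_{p,q}(1^n)\neq 0$ for
$2^{q+1}-2-q\leq p\leq 2^n-(2^{n-q}-1)-q-1$, so the conditions are sufficient.

We prove necessity by induction on $n$, the case $n=1$ being clear. Let $n\geq 2$
and $d\in T_q(1^n)$. Take $j\in\{0,1\}$ and $e\in T_{q-j}(1^{n-1})$ as in
Theorem~\ref{thm:step}, where now $N=2^{n-1}$. By induction $0\leq q-j\leq n-2$,
so $0\leq q\leq n-1$. If $j=0$, then $2^{q+1}-2\leq e\leq 2^{n-1}-2^{n-1-q}$ by
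induction, and
\[
2^{q+1}-2\leq e\leq d\leq 2e\leq 2^n-2^{n-q}.
\]
If $j=1$, then $2^q-2\leq e\leq 2^{n-1}-2^{n-q}$ by induction, and
\[
2^{q+1}-2\leq 2e+2\leq d\leq e+2^{n-1}\leq 2^n-2^{n-q}.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $X=\bb{P}^1\times\bb{P}^1$ and $p=q=1$. Then $\mc{A}=\{1,t_0,t_1\}$ and
$\mc{D}=\{t_1\}$. The map $f_0$ fixes $1$ and $t_1$, and the map $f_1$ fixes
$t_0$. The cycle of Section~\ref{sec:nonvanishing} is
\[
c=\partial_0\partial_1\bigl(1\wedge(t_0+t_1)\wedge t_1\bigr)
=-\partial_0(1\wedge t_1\oo t_0)=1\oo t_0t_1-t_1\oo t_0,
\]
which represents the equation of the quadric. Its coefficient of $t_1$ is $-t_0$,
as the proof predicts.
\end{example}

\begin{example}
Theorems~\ref{thm:step} and~\ref{thm:nonvanishing} also determine rows that the
Main Theorem leaves open. For $a\geq b\geq 1$, we claim that
\[
K_{p,2}(a,b,1)\neq 0\quad\text{if and only if}\quad 4\leq p\leq ab+2a+2b-1.
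\]
The non-vanishing is Theorem~\ref{thm:nonvanishing} with
$(N_0,N_1,N_2)=(a+1,b+1,2)$. For the converse, Theorem~\ref{thm:step} gives
$T_1(a,b)\subseteq[2,a+b]$ and $T_2(a,b)\subseteq[6,2(a+b-1)]$, with $T_2(a,b)$
empty if $b=1$. Apply the theorem once more, to $d\in T_2(a,b,1)$. If $j=1$, then
\[
6\leq d\leq a+b+(a+1)(b+1)=ab+2a+2b+1.
\]
If $j=0$, then $b\geq 2$ and $6\leq d\leq 4(a+b-1)\leq ab+2a+2b$, because
$(a-2)(b-2)\geq 0$. This proves the claim. For $(2,1,1)$ and $(2,2,1)$ we get the
ranges $4\leq p\leq 7$ and $4\leq p\leq 11$, in agreement with the Betti tables
computed in \cite{ORS}.
\end{example}

\end{document}
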